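\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The number of genetic ancestors]{The number of genetic ancestors in multitype $\Lambda$-coalescents with recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trace a chromosome of length $R$ backwards in time. Recombination spreads it over many ancestors, and coalescence gathers it up again. In 1997 Wiuf and Hein conjectured from simulations that under Kingman's coalescent the equilibrium number $M_R$ of ancestors is about $1.28R/\log R$. We prove that $M_R$ is concentrated and that $R/\E M_R=\log R-\log\log R+\kappa+o(1)$. The conjectured order is therefore correct, but the constant is $1$. We then treat every irreducible multitype $\Lambda$-coalescent. The number of ancestors of type $i$ is sublinear in $R$ if and only if $H_i(R)=\int_1^R2\psi_i(q)q^{-3}\dd q$ diverges, where $\psi_i$ is the processing speed of that type. It is then asymptotic to $R/H_i(R)$, whatever the migration rates, the sample size and the time. With one type we also find the growth of the number of ancestors at short times, and the limiting law of their contributions.
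\end{abstract}

\section{Introduction and statements of main results}

\subsection{Motivation}
A basic question about any coalescent is how many blocks it has, that is, how many ancestors a sample has at a given time in the past. For the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag}, Schweinsberg \cite{Sch} determined when an infinite sample has finitely many ancestors, and Berestycki, Berestycki and Limic \cite{BBL} determined how many. Johnston, Kyprianou and Rogers \cite{JKR} introduced the multitype $\Lambda$-coalescents, which allow for islands, seed banks and other population structure, and extended Schweinsberg's criterion to them.

These results concern a single locus. A chromosome also recombines, so that different parts of it descend from different individuals \cite{Hud}. Counting the ancestors of a whole chromosome is harder, because the rate at which a block breaks depends on how its material is arranged. To our knowledge the asymptotics have not been proved even for Kingman's coalescent. In this article we find them in the multitype setting of \cite{JKR}.

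Fix types $1,\ldots,d$ and parameters $\Lambda=(\rho_{ii\to i},\rho_{j\to i},Q_{\to i})$. The $\rho$'s are non-negative numbers, and each $Q_{\to i}$ is a measure on $[0,1]^d$ with
\begin{equation}\label{eq:int}
\int\Big(s_i^2+\sum_{j\ne i}s_j\Big)Q_{\to i}(\dd s)<\infty .
\end{equation}

\begin{df}\label{df:main}
The multitype $\Lambda$-coalescent with recombination is a Markov process of partitions of $\{1,\ldots,n\}\times[0,R)$ into finitely many blocks, each carrying a type. Initially the blocks are the $n$ chromosomes $\{k\}\times[0,R)$, with any given types. The transitions are as follows.
\begin{itemize}
\item Each block of type $j$ takes type $i\neq j$ at rate $\rho_{j\to i}$.
\item Each pair of blocks of type $i$ merges into a block of type $i$ at rate $\rho_{ii\to i}$.
\item At rate $Q_{\to i}(\dd s)$, each block is selected independently, with probability $s_j$ if its type is $j$. The selected blocks, if there are any, are replaced by their union, which has type $i$.
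\item Each block is cut at position $u\in(0,R)$ at rate $\dd u$. It is replaced by its parts to the left and to the right of $u$. Both parts keep its type, and an empty part is discarded.
\end{itemize}
We write $M_i(R,t)$ for the number of blocks of type $i$ at time $t$.
\end{df}

The first three rules define the multitype $\Lambda$-coalescent of \cite{JKR}. The blocks are the \emph{genetic ancestors} of the sample. Their number is dominated by a Yule process of rate $R$, so the process is well defined and this number has all moments. The process is also consistent. Its restriction to some of the chromosomes is a process of the same kind, and its restriction to a window $[a,a+\ell)$ is a translate of the process with $R=\ell$.

We call $\Lambda$ \emph{irreducible} if the directed graph with edges $\{j\to i:\rho_{j\to i}>0\}$ is strongly connected. This is automatic when $d=1$, in which case we drop the index $i$.

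\subsection{The conjecture of Wiuf and Hein}
Consider first a single chromosome under Kingman's coalescent, so that $d=n=1$, pairs merge at rate one and $Q=0$. The process has a unique equilibrium. Let $M_R$ be the number of blocks under that law.

Wiuf and Hein \cite{WH} studied $M_R$ in order to estimate how many individuals carry the ancestral material of a human chromosome. They computed the mean number of unbroken segments, which is $1+R$. One ancestor may carry many segments, and for the number of ancestors they proposed, from simulations,
\begin{equation}\label{eq:WH}
\E M_R\approx 1.28\,\frac{R}{\log(1+R)} .
\end{equation}
Derrida and Jung-Muller \cite{DJ} studied the same partition numerically and by a non-rigorous approximate theory. The closest rigorous work is that of Lambert, Mir\'o Pina and Schertzer \cite{LMS}. They showed that the length of the block containing the left end of the chromosome, divided by $\log R$, converges to an exponential variable, and they described the geometry of that block. This points to the order $R/\log R$. However, it gives no control of ancestors that carry little material, and these could be in the majority.

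Our first result settles the question.

\begin{thm}\label{thm:WH}
As $R\to\infty$, we have $M_R\log R/R\to1$ in $L^2$. More precisely,
\[
\E\Big[\Big(\frac{R}{M_R}-\log R+\log\log R\Big)^2\Big]=O(1),
\]
and there is a constant $\kappa\in\mathbb R$ such that
\[
\frac{R}{\E M_R}=\log R-\log\log R+\kappa+o(1).
\]
\end{thm}

So \eqref{eq:WH} has the right order and the wrong asymptotic constant. The iterated logarithm indicates why simulations suggest a larger one. Our proof compares $M_R$ with the solution $v$ of $v\log v=R$, and the ratio of $v$ to $R/\log(1+R)$ is about $1.36$, $1.32$ and $1.27$ at $R=10^2$, $10^3$ and $10^4$.

\subsection{Many types and multiple mergers}
Following \cite{JKR}, define the processing speed of type $i$ by
\[
\psi_i(q):=\frac{\rho_{ii\to i}}2q^2+\int\big(e^{-qs_i}-1+qs_i\big)Q_{\to i}(\dd s).
\]
It is shown in \cite{JKR} that the process without recombination comes down from infinity exactly when
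\begin{equation}\label{eq:cdi}
\int_1^\infty\frac{\dd q}{\psi_j(q)}<\infty\qquad\text{for all }j.
\end{equation}
The number of genetic ancestors is governed by a different integral of the same function:
\begin{equation}\label{eq:H}
H_i(R):=\int_1^R\frac{2\psi_i(q)}{q^3}\,\dd q=\rho_{ii\to i}\log R+\int s_i^2\log\big(R\wedge s_i^{-1}\big)Q_{\to i}(\dd s)+O(1).
\end{equation}
The second expression follows from Fubini's theorem and the substitution $x=qs_i$. In particular, $H_i(\infty)=\infty$ if and only if $\rho_{ii\to i}>0$ or $\int s_i^2\log(1/s_i)Q_{\to i}(\dd s)=\infty$.

\begin{thm}\label{thm:main}
Let $\Lambda$ be irreducible, and fix a type $i$ and a sample size $n$.
\begin{enumerate}
\item If $H_i(\infty)=\infty$, then for every $t_0>0$,
\[
\lim_{R\to\infty}\ \sup_{t\ge t_0}\ \E\Big|\frac{H_i(R)}{R}M_i(R,t)-1\Big|=0 .
\]
If \eqref{eq:cdi} also holds, the convergence is uniform in $n$ and in the initial types.
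\item If $H_i(\infty)<\infty$, then for every $t>0$ the ratio $M_i(R,t)/R$ converges in distribution to a random variable that is almost surely positive and finite.
\end{enumerate}
\end{thm}

No regular variation is assumed. In case (1) the answer does not involve the migration rates. Under \eqref{eq:cdi} it also says that an arbitrarily large sample has, to first order, no more ancestors of type $i$ than a single chromosome has.

With one type we can describe how this level is reached, and how the chromosome is shared among its ancestors. Write $|\Gamma|$ for the total length of a block $\Gamma$.

\begin{thm}\label{thm:one}
Let $d=1$ and $H(\infty)=\infty$. Let $R\to\infty$, and let $t=t(R)$.
\begin{enumerate}
\item If $n$ is fixed and $Rt\to\infty$, then
\[
\frac{M(R,t)}{R}\Big(H(R)+\frac1{nt}\Big)\to1\qquad\text{in }L^1 .
\]
\item If $n=1$ and $t$ is bounded away from zero, then the random measure
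\[
\frac{H(R)}{R}\sum_{\Gamma}\delta_{|\Gamma|/H(R)},
\]
where the sum runs over the blocks at time $t$, converges weakly in probability to $e^{-x}\dd x$ on $[0,\infty)$.
\end{enumerate}
\end{thm}

We now outline the method. The number of blocks with material on both sides of a point $u$ is the number that meet $[0,u)$, plus the number that meet $[u,R)$, minus the total. The rate of cutting is therefore a linear function of block counts in shorter windows. In the setting of Theorem \ref{thm:WH} this gives
\begin{equation}\label{eq:mean}
2\int_0^R\E M_u\,\dd u-R\,\E M_R=\E\binom{M_R}{2}.
\end{equation}
We claim no novelty for this elementary relation, or for the heuristic of closing it by ignoring the variance; compare \cite{WH,DJ}. Jensen's inequality turns it into an upper bound on the mean, in the same way as in the proof of coming down from infinity in \cite{JKR}.

The main work is the matching lower bound. We use the fact that the \emph{reciprocal} of the block count is also convex, and has an almost constant drift under pairwise mergers. Convex functions built from the reciprocal can be carried from short windows to long ones, so we never need to estimate correlations between different parts of the chromosome.

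We do not determine $\kappa$, the law of the fluctuations of $M_R$, or the limit in Theorem \ref{thm:main}(2). The rest of the article is arranged as follows.
\begin{itemize}
\item Section \ref{sec:ex} gives examples and discusses related work.
\item Section \ref{sec:WH} proves Theorem \ref{thm:WH}.
\item Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:one}. It is independent of Section \ref{sec:WH}.
\end{itemize}

\section{Examples and related work}\label{sec:ex}

\subsection{Examples}

\begin{example}[The structured coalescent]
In Notohara's model \cite{Not} every $Q_{\to i}$ vanishes, and $\rho_{ii\to i}=1/N_i$, where $N_i$ is the scaled size of island $i$. Theorem \ref{thm:main} gives $M_i(R,t)\sim N_iR/\log R$. The ancestors are thus spread over the islands in proportion to their sizes. By contrast, the position of the ancestor of a given locus is governed by the migration rates alone.
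\end{example}

\begin{example}[The seed bank coalescent]
In the model of \cite{BGKW}, active blocks merge in pairs at rate one and dormant blocks do not merge. There are asymptotically $R/\log R$ active ancestors, but the number of dormant ones is of order $R$. Almost all genetic ancestors of a long chromosome are therefore dormant.
\end{example}

\begin{example}[One type]
Write $\Lambda(\dd s)=\rho\,\delta_0(\dd s)+s^2Q(\dd s)$ as usual. Sublinear growth is equivalent to $\int\log(1/s)\Lambda(\dd s)=\infty$. Every Beta$(2-\alpha,\alpha)$-coalescent with $0<\alpha<2$ thus has linearly many ancestors, although it comes down from infinity when $\alpha>1$.

Intermediate orders also occur. If $\Lambda([0,s])=(\log(e/s))^{-\gamma}$, the number of ancestors is asymptotic to $(1-\gamma)R/(\log R)^{1-\gamma}$ for $0<\gamma<1$, and to $R/\log\log R$ for $\gamma=1$.
\end{example}

\subsection{Further related work}
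For $d=n=1$ and pairwise mergers, Definition \ref{df:main} is the partitioning process of \cite{EPB,LMS}. Its equilibrium also describes how the chromosome that eventually fixes in a large population is divided among the founders \cite{LMS}. Ancestral recombination graphs with multiple mergers were derived from population models by Birkner, Blath and Eldon \cite{BBE}.

Without recombination, multitype $\Lambda$-coalescents and their relation to branching processes are developed further in \cite{GKNP}, and the small-time behaviour of structured coalescents is studied in \cite{CMS}. The exchangeable fragmentation-coalescence processes of Berestycki \cite{Ber} also combine mergers with splitting. Their theory does not apply here, since cuts respect the order of the chromosome.

\section{Proof of Theorem \ref{thm:WH}}\label{sec:WH}

In this section $d=n=1$, pairs merge at rate one, and $Q=0$. For a chromosome of length $\ell$, the number of blocks is dominated by the birth and death chain with rates $\ell k$ and $\binom k2$. That chain is positive recurrent, and its equilibrium has all moments, uniformly for bounded $\ell$. Our process starts afresh whenever it has one block. It therefore has a unique equilibrium, and the equilibria for different lengths are consistent under restriction.

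We work at equilibrium on $[0,\ell)$. Let $M=M_\ell$, and let $M_u$ and $M_u'$ count the blocks meeting $[0,u)$ and $[\ell-u,\ell)$ respectively. These two variables have the same law. The total rate of cuts that create a new block is
\[
S=\int_0^\ell(M_u+M_u')\,\dd u-\ell M .
\]
Let $w$ be a function of polynomial growth on the positive integers. Stationarity, applied to a function of $M$ whose increments are $w$, gives
\begin{equation}\label{eq:balance}
\E[S\,w(M)]=\E\Big[\binom M2w(M-1)\Big],
\end{equation}
where the integrand on the right is zero when $M=1$. The case $w=1$ is \eqref{eq:mean}.

Let $v=v(\ell)\ge1$ solve $v\log v=\ell$, and put $\tau=\log v$. Then
\begin{equation}\label{eq:I}
I(\ell):=2\int_0^\ell v(u)\,\dd u=\ell v+\tfrac12(v^2-1)=v^2\big(\tau+\tfrac12\big)-\tfrac12 .
\end{equation}
We measure the distance of $X:=M/v$ from $1$ with the convex $C^1$ function
\[
\varphi(x):=\begin{cases}(x-1)^2,&x\ge1,\\ (1/x-1)^2,&0<x\le1.\end{cases}
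\]
The function $\Phi(\ell):=\E\varphi(X)$ is locally bounded, because $M\geq1$.

\begin{lemma}\label{lem:Phi}
We have $\Phi(\ell)=O(\tau^{-2})$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We take $w(k)=\varphi'(k/v)$ in \eqref{eq:balance} and estimate the two sides. Put $X_u=M_u/v(u)$ and $X_u'=M_u'/v(u)$. By \eqref{eq:I},
\[
S=\int_0^\ell v(u)(X_u+X_u'-2X)\,\dd u+\tfrac12(v^2-1)X .
\]
Convexity gives $\varphi'(X)(X_u-X)\le\varphi(X_u)-\varphi(X)$, and likewise for $X'_u$. Also $|x\varphi'(x)|\le C(1+\varphi(x))$. Writing $J(\ell):=2\int_0^\ell v(u)\Phi(u)\,\dd u$, we obtain
\begin{equation}\label{eq:left}
\E[S\varphi'(X)]\le J-I\Phi+\tfrac12v^2\,\E[X\varphi'(X)]+C(1+\Phi).
\end{equation}

For the other side, let $\omega(x):=x^2\varphi'(x)$. This equals $2x^2(x-1)$ for $x\ge1$ and $2-2/x$ for $x\le1$. If $M\ge2$, then $X^-:=X-1/v$ lies in $[X/2,X]$, and
\[
\binom M2\varphi'(X^-)=\frac{v^2}2\Big(\omega(X^-)+\frac{\omega(X^-)}{vX^-}\Big)\ge\frac{v^2}2\omega(X)-Cv\,(X^2+X^{-2}).
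\]
Here we used $\omega'(x)\le C(x^2+x^{-2})$ and $\omega(x)/x\ge-2x^{-2}$. If $M=1$, the same inequality holds with zero on the left, since then $\omega(X)\le0$. As $x^2+x^{-2}\le C(1+\varphi(x))$, combining this with \eqref{eq:balance} and \eqref{eq:left} gives
\[
I\Phi+\tfrac12v^2\,\E[X(X-1)\varphi'(X)]\le J+Cv(1+\Phi).
\]
Now $x(x-1)\varphi'(x)\ge2\varphi(x)$ for every $x>0$, with equality for $x\le1$. Hence $(I+v^2-Cv)\Phi\le J+Cv$. For large $\tau$ this yields
\begin{equation}\label{eq:PhiJ}
\Phi\le(1+Ce^{-\tau})\,\frac{J+Ce^{\tau}}{e^{2\tau}(\tau+3/2)} .
\end{equation}
Since $\ell=\tau e^\tau$, we have $\dd J/\dd\tau=2e^{2\tau}(\tau+1)\Phi$. Therefore
\[
\frac{\dd J}{\dd\tau}\le\Big(2-\frac1{\tau+3/2}+Ce^{-\tau}\Big)(J+Ce^\tau).
\]
Gr\"onwall's inequality gives $J=O(e^{2\tau}/\tau)$, and the lemma follows from \eqref{eq:PhiJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WH}]
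Both $(x-1)^2$ and $(1/x-1)^2$ are at most $\varphi(x)$. Moreover, $\ell/M=\tau/X$ and $\tau=\log\ell-\log\log\ell+o(1)$. The first two assertions thus follow from Lemma \ref{lem:Phi}.

For the last assertion, put
\[
\mu=\frac{\E M}{\ell},\qquad c=\frac{\E[M(M-1)]}{(\E M)^2},\qquad g=\frac2{\ell^2}\int_0^\ell\E M_u\,\dd u .
\]
Lemma \ref{lem:Phi} gives $\mu=1/\tau+O(\tau^{-2})$ and $c=1+O(\tau^{-2})$. By \eqref{eq:mean} we have $g=\mu+c\mu^2/2$, so that $g'=2(\mu-g)/\ell=-c\mu^2/\ell$. Since $\dd\log\ell/\dd\tau=1+1/\tau$,
\[
\frac{\dd}{\dd\tau}\,\frac1g=\frac{c}{(1+c\mu/2)^2}\Big(1+\frac1\tau\Big)=1+O(\tau^{-2}).
\]
Thus $1/g-\tau$ has a finite limit. Finally, $1/\mu=1/g+1/2+o(1)$.
\end{proof}

\section{Many types and multiple mergers: proofs}\label{sec:main}

Fix an irreducible $\Lambda$ and a type $i$. Write $\psi=\psi_i$, $H=H_i$ and $h(q)=\psi(q)/q^2$. The function $\psi$ is convex and vanishes at zero, so $qh(q)$ is non-decreasing. The function $h$ is non-increasing, and is bounded by $h_0:=h(0+)<\infty$. In particular,
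\begin{equation}\label{eq:slow}
|H(x)-H(x')|\le2h_0\,|\log(x/x')| .
\end{equation}
Constants $C$ depend only on $\Lambda$ unless we say otherwise, and $\cG$ denotes the generator of the process.

\subsection{Counting blocks in a window}
Fix $\lambda\in(0,\infty]$ and a window $W$ of length $\ell$. Give a block $\Gamma$ the weight
\[
f_\Gamma=1-\exp(-\lambda|\Gamma\cap W|),
\]
where $|\Gamma\cap W|$ is the total length of the material of $\Gamma$ at positions in $W$. When $\lambda=\infty$, $f_\Gamma$ is the indicator that $\Gamma$ has material there.

Let $F=F(W)$ be the total weight of the blocks of type $i$, and let $\bar F$ be the total weight of all blocks. Let $Y(W)=F(W)/\ell$, and write $Y(\ell,r)$ for $Y([0,\ell))$ at time $r$. For $\lambda=\infty$ we have $Y(R,t)=M_i(R,t)/R$.

Below, the \emph{drift} of a quantity under a class of transitions is the sum of its increments weighted by their rates.

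\begin{lemma}\label{lem:drift}
Let $W=[0,\ell)$, and put $Y=Y(W)$, $Y_u=Y([0,u))$ and $Y'_u=Y([\ell-u,\ell))$.
\begin{enumerate}
\item A cut increases $F$ by an amount in $[0,1]$. The drift of $F$ under cuts is at most $\ell F$, and the drift of $Y$ under cuts equals
\begin{equation}\label{eq:cuts}
\int_0^\ell\frac u\ell\,(Y_u+Y_u'-2Y)\,\dd u .
\end{equation}
\item The drift of $F$ under the other transitions is at most $-\psi(F)+C\bar F$.
\item Each of those other transitions changes $F$ by at least $-D$, for some $D\in[0,F]$. The rate-weighted sums of $D$ and of $D^2$ are at most $\psi(F)+CF$ and $CF^2$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
A disjoint union of sets with weights $f_1,\ldots,f_k$ has weight $1-\prod_j(1-f_j)$. Cutting $\Gamma$ into parts of weights $f_1,f_2$ therefore adds $f_1+f_2-f_\Gamma=f_1f_2\le f_\Gamma$. Summing over blocks of type $i$ and integrating over the position of the cut proves (1).

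For (2) and (3), let $D$ be the decrease in $F$ that would result if the blocks of other types were absent. Those blocks can only add to $F$, and by \eqref{eq:int} their contribution to the drift is at most $C\bar F$.

When blocks leave type $i$, $D$ is their total weight. The rate-weighted sum of $D$ over these transitions is at most $CF$, and that of $D^2\le FD$ is at most $CF^2$.

When a set $P$ of blocks of type $i$ merges into type $i$, we have $D=\sum_Pf_\Gamma-1+\prod_P(1-f_\Gamma)$. Pairwise mergers contribute $\rho_{ii\to i}(F^2-\sum f_\Gamma^2)/2$ to the rate-weighted sum of $D$. An event of $Q_{\to i}$ with parameter $s$ gives $D$ the mean $s_iF-1+\prod(1-s_if_\Gamma)$, where the product runs over all blocks of type $i$. Moreover,
\[
0\le e^{-s_iF}-\prod(1-s_if_\Gamma)\le s_i^2F/2 .
\]
The rate-weighted sum of $D$ over these mergers thus lies between $\psi(F)-CF$ and $\psi(F)$.

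Finally, $D\le\sum_Pf_\Gamma-\max_Pf_\Gamma$, which implies $D^2\le\sum_{\Gamma\ne\Gamma'\in P}f_\Gamma f_{\Gamma'}$. Any two given blocks merge at a bounded rate, so the rate-weighted sum of $D^2$ is at most $CF^2$.
\end{proof}

\subsection{A priori estimates}
Let $\bar M(\ell,r)$ be the number of blocks of all types that meet $[0,\ell)$ at time $r$. For a block $\Gamma$, let $m_\Gamma$ be the length of the part of $\{1\}\times[0,\ell)$ that it contains. Define
\[
\chi(\ell,r):=\frac1\ell\sum_\Gamma m_\Gamma^2,\qquad \xi_j(\ell,r):=\frac1\ell\sum_{\Gamma\text{ of type }j}m_\Gamma .
\]

\begin{lemma}\label{lem:apriori}
The following hold for all $\ell,r>0$.
\begin{enumerate}
\item $\E\bar M(\ell,r)\le n(1+\ell r)$. If $\psi\not\equiv0$, then also $\E\bar M(\ell,r)\le n(1+C\ell)$.
\item Under \eqref{eq:cdi}, $\E\bar M(\ell,r)\le C(r_0)(1+\ell)$ for $r\ge r_0>0$, uniformly in $n$ and in the initial types.
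\item $\E\chi(\ell,r)\le2/r+C\log(2+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two loci at distance $x$ on one sampled chromosome. While they share a block, they are separated at rate $x$. Once separated, they behave as two blocks of the coalescent until they merge. They are therefore in different blocks at time $r$ with probability at most $x\int_0^r\pi(r')\,\dd r'$, where $\pi(r')$ is the largest probability that two blocks have not merged after time $r'$. If $\psi\not\equiv0$, irreducibility makes $\pi$ decay exponentially.

The number of blocks meeting a grid of loci is at most $n$ plus the number of separated pairs of neighbours. Refining the grid and using Fatou's lemma proves (1).

For (2), put $m(r)=\E\bar M(1,r)$ and $\psi_*=\min_j\psi_j$. Apply Lemma \ref{lem:drift} to each type with $\lambda=\infty$, and use Jensen's inequality. This gives $m'\le Cm-\psi_*(m/d)$. Under \eqref{eq:cdi} we have $\int_1^\infty\dd q/\psi_*(q)<\infty$, and hence $\psi_*(q)/q\to\infty$, this ratio being monotone. So $m(r)\le C(r_0)$ for $r\geq r_0$, whatever $m(0)$ is. Covering $[0,\ell)$ by unit windows proves (2).

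For (3), the probability $P(r)$ that the two loci share a block satisfies $P'\le C-xP$. Thus $P(r)\le\min(1,e^{-xr}+C/x)$. Since $\E\chi$ is at most twice the integral of this bound over $x\in(0,\ell)$, the claim follows.
\end{proof}

Our next lemma shows that each type holds a positive fraction of the chromosome. The statement concerns only the first chromosome, so it does not depend on $n$.

\begin{lemma}\label{lem:pos}
For every $r_0>0$,
\[
\lim_{\varepsilon\downarrow0}\ \limsup_{\ell\to\infty}\ \sup_{r\ge r_0}\P(\xi_i(\ell,r)<\varepsilon)=0 .
\]
\end{lemma}

\begin{proof}
We prove the same statement for $\xi_J=\sum_{j\in J}\xi_j$, for every non-empty set $J$ of types, by downward induction on $|J|$. If $J$ contains all types, then $\xi_J=1$. Otherwise, irreducibility provides a type $j\notin J$ whose blocks migrate singly into $J$ at some rate $\rho>0$. Put $J^+=J\cup\{j\}$, and let $Z=e^{-N\xi_J}$ for a constant $N$.

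A transition that removes a fraction $x$ of $\xi_J$ increases $Z$ by at most $x$, by convexity. By \eqref{eq:int}, such transitions contribute at most $C$ to the drift of $Z$. The migration of a block $\Gamma$ of type $j$ into $J$ multiplies $Z$ by $e^{-Nm_\Gamma/\ell}$. No other transition increases $Z$. Therefore
\[
\cG Z\le C-\rho N\xi_jZ+\rho N^2\chi/\ell .
\]
Since $N\xi_JZ\le1$, for every $\varepsilon>0$ we have
\[
N\xi_jZ\ge N\xi_{J^+}Z-1\ge N\varepsilon\big(Z-1_{\{\xi_{J^+}<\varepsilon\}}\big)-1 .
\]
Apply Gr\"onwall's inequality from time $r_0/2$, and use Lemma \ref{lem:apriori}(3). We find
\[
\limsup_{\ell\to\infty}\sup_{r\ge r_0}\E Z\le e^{-\rho N\varepsilon r_0/2}+\frac{C}{N\varepsilon}+\limsup_{\ell\to\infty}\sup_{r\ge r_0/2}\P(\xi_{J^+}<\varepsilon).
\]
Let $N\to\infty$ and then $\varepsilon\downarrow0$. The right side tends to zero by the induction hypothesis. As $\P(\xi_J<1/N)\le e\,\E Z$, this completes the induction.
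\end{proof}

By the Cauchy--Schwarz inequality, for $\lambda=\infty$ we have
\begin{equation}\label{eq:CS}
1/Y(\ell,r)\le\chi(\ell,r)/\xi_i(\ell,r)^2 .
\end{equation}
The last two lemmas thus show that $1/Y(\ell,r)=O_{\P}(\log\ell)$ as $\ell\to\infty$, uniformly in $r\ge r_0$ and in $n$. This crude bound will be used only in very short windows.

\subsection{Passing from short windows to long ones}
After taking expectations, \eqref{eq:cuts} becomes the operator
\[
\cB w(\ell):=\int_0^\ell\frac{2u}\ell\,\big(w(u)-w(\ell)\big)\,\dd u .
\]
This is the generator of a Markov process of lengths, which leaves $\ell$ at rate $\ell$ and jumps to a point with density $2u/\ell^2$ on $(0,\ell)$.

In the next three lemmas, $1\le\ell_0<R$ and $0<\delta\le t$. We let $L$ be a random variable with density $2u/\ell_0^2$ on $(0,\ell_0)$, independent of everything else.

\begin{lemma}\label{lem:scale}
Let $w:(0,R]\times[t-\delta,t]\to[0,K]$ be measurable, and absolutely continuous in its second variable $r$. Suppose that $\partial_rw\le\cB w+e(\ell)$ for $\ell>\ell_0$ and almost every $r$, where $e\ge0$. Then
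\[
w(R,t)\le\sup_{r\in[t-\delta,t]}\E w(L,r)+\frac{2K}{\delta\ell_0}+\frac{e(R)}R+\int_{\ell_0}^R\frac{2e(u)}{u^2}\,\dd u .
\]
\end{lemma}

\begin{proof}
Let $(L_\eta)$ be the process with generator $\cB$ started from $R$, and let $\sigma$ be its entrance time into $(0,\ell_0]$. Then $L_\sigma$ has the law of $L$ and is independent of $\sigma$.

The logarithm of the process decreases by independent exponential steps of rate $2$. The states visited after $R$ therefore form a Poisson process of intensity $2\,\dd u/u$, and the mean holding time at $u$ is $1/u$. It follows that $\E\int_0^\sigma e(L_\eta)\,\dd\eta$ equals the sum of the last two terms in the statement. Taking $e=1$ gives $\E\sigma\le2/\ell_0$.

Up to time $\sigma\wedge\delta$, the process $w(L_\eta,t-\eta)+\int_0^\eta e(L_{\eta'})\,\dd\eta'$ is a submartingale. Optional stopping and the bound $\P(\sigma>\delta)\le2/(\delta\ell_0)$ complete the proof.
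\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
Suppose that $\E\bar F([0,u))\le\alpha u+\beta$ for all $u\le R$, at all times in $[t-\delta,t]$, where $\alpha>0$ and $\beta\ge0$. Suppose also that $\alpha_0:=\alpha+2\beta/\ell_0\le K$, and put $y=1/\alpha_0+H(R)$. Then
\[
\E Y(R,t)\le\frac1{\big(y-C\log(2+y+\ell_0)\big)_+}+\frac{C\alpha_0(1+1/\delta)}{\ell_0},
\]
where $C$ depends only on $\Lambda$ and $K$.
\end{lemma}

\begin{proof}
Put $a(\ell,r)=\E Y(\ell,r)$. For $\ell>\ell_0$ we have $a\le\alpha_0\le K$. By Lemma \ref{lem:drift} and Jensen's inequality,
\[
\partial_ra\le\cB a-\frac{\psi(\ell a)}\ell+C\alpha_0\le\cB a-\ell\,h(K\ell)\,a^2+C\alpha_0\qquad(\ell>\ell_0).
\]

We compare $a$ with the function $z$ defined by $z(u)=\alpha+\beta/u$ for $u\le\ell_0$, and by $\cB z=\ell h(K\ell)z^2$ for $\ell>\ell_0$. In terms of $g(\ell):=\ell^{-2}\int_0^\ell2uz(u)\,\dd u$, the latter equation reads
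\[
g=z+h(K\ell)z^2,\qquad g'=-2h(K\ell)z^2/\ell,\qquad g(\ell_0)=\alpha_0 .
\]
Taking for $z$ the positive root of the first relation, we get an ordinary differential equation for $g$ with a unique positive solution.

The function $w=(a-z)_+$ vanishes for $\ell\le\ell_0$ and is bounded by $\alpha_0$. It satisfies $\partial_rw\le\cB w+C\alpha_0$ for $\ell>\ell_0$. Lemma \ref{lem:scale} therefore gives
\[
a(R,t)\le z(R)+C\alpha_0(1+1/\delta)/\ell_0 .
\]

It remains to estimate $z(R)$. We have $g/(1+h_0g)\le z\le g$, and so
\[
(1+h_0g)^2\,(1/g)'\ge2h(K\ell)/\ell .
\]
Integrate this from $\ell_0$ to $R$ and use \eqref{eq:slow}. With $y_R=1/g(R)$, the result is
\[
y_R+2h_0\log(Ky_R)\ge\frac1{\alpha_0}+H(R)-C-C\log\ell_0 .
\]
Hence $y_R\ge y-C\log(2+y+\ell_0)$, and $z(R)\le1/y_R$ finishes the proof.
\end{proof}

\subsection{The lower bound}
The following lemma is the key step. Informally, it says that $1/Y$ grows by little more than $H(R)$ as the window grows from length $\ell_0$ to length $R$. We use the convention $1/0=\infty$.

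\begin{lemma}\label{lem:lower}
For every $B\ge1$,
\begin{multline*}
\E\Big[\frac{B\,Y(R,t)}{1+B\,Y(R,t)}\Big]\ge\inf_{r\in[t-\delta,t]}\E\Big[\frac{B}{1/Y(L,r)+B+H(R)+C\log(2B)}\Big]\\
-C\Big(\frac{H(R)+\log(2B)}{B^2}+\frac B{\ell_0}+\frac1{\delta\ell_0}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
\emph{Step 1: a potential.} Put $h_1(\ell)=h(\ell/B^2)$. Define $U(\ell)=0$ for $\ell\le\ell_0$, and
\[
U(\ell)=h_1(\ell)+\int_{\ell_0}^\ell\frac{2h_1(q)}q\,\dd q\qquad\text{for }\ell>\ell_0 .
\]
On $(\ell_0,\infty)$ we have $U'(q)=q^{-2}(q^2h_1(q))'\ge0$, so $U$ is non-decreasing. Also $U(R)\le H(R)+C\log(2B)$.

For $\ell>\ell_0$ we claim that
\begin{equation}\label{eq:U}
\int_0^\ell\frac{2u}\ell\big(U(\ell)-U(u)\big)\dd u=\ell h_1(\ell),\qquad
\int_0^\ell\frac{2u}\ell\big(U(\ell)-U(u)\big)^2\dd u\le C\ell h_1(\ell).
\end{equation}
The first integral equals $\ell^{-1}\int_{[0,\ell]}q^2\,\dd U(q)$, which gives the identity. For the inequality, start from $U(\ell)-U(u)\le h_1(\ell)+\int_u^\ell2h_1(q)\,\dd q/q$. This is at most $h_0(1+2\log(\ell/u))$. It is also at most $2h_1(\ell)\ell/u$, because $qh_1(q)$ is non-decreasing. Multiply these two bounds and integrate.

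Now put
\[
G(y,A)=\frac y{1+Ay},\qquad A(\ell)=B+U(R)-U(\ell)\ge B,\qquad w(\ell,r)=1-B\,\E G\big(Y(\ell,r),A(\ell)\big).
\]
Then $0\le w\le1$. Fix $\ell>\ell_0$, and write $Y=Y([0,\ell))$, $A=A(\ell)$ and $\theta=1/(1+AY)$. Let $T$ denote the expression \eqref{eq:cuts}.

\emph{Step 2: the change in time.} Whenever $Y+\Delta\ge0$,
\[
G(Y+\Delta,A)-G(Y,A)=\theta^2\Delta-\frac{A\theta^2\Delta^2}{1+A(Y+\Delta)}\ge\theta^2\Delta-A\theta^2\Delta^2 .
\]
Since $G$ is increasing in $y$, Lemma \ref{lem:drift} gives
\[
\cG\,G(Y,A)\ge\theta^2\Big(T-\frac{\psi(\ell Y)}\ell-CY\Big)-A\theta^2(Y+CY^2).
\]
We have $\psi(\ell Y)/\ell\le\ell h_1(\ell)\,Y(Y+B^{-2})$. This follows from the monotonicity of $h$ if $Y\ge B^{-2}$, and from the convexity of $\psi$ if $Y<B^{-2}$. Using $A\theta^2Y\le1$, $A\theta Y\leq 1$ and $A\ge B\geq1$, we conclude that
\begin{equation}\label{eq:time}
\cG\,G(Y,A)\ge\theta^2T-\ell h_1(\ell)\,\theta^2Y^2-\ell h_1(\ell)B^{-3}-C .
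\end{equation}

\emph{Step 3: the change in scale.} For $y'\ge0$ and $A'>0$ we have
\[
G(y',A')=\min_{x\in\mathbb R}\Big(x^2y'+\frac{(1-x)^2}{A'}\Big),
\]
and for the pair $(Y,A)$ the minimum is attained at $x=\theta$. Use $x=\theta$ for both pairs, and note that $1-\theta=A\theta Y$. For $A'\ge A$ this gives
\[
G(y',A')-G(Y,A)\le\theta^2(y'-Y)-\theta^2Y^2(A'-A)+(A'-A)^2B^{-3}.
\]
Apply this with $A'=A(u)$ and with $y'=Y_u$ or $y'=Y_u'$, and integrate against $(u/\ell)\,\dd u$. By \eqref{eq:U},
\begin{multline}\label{eq:space}
\int_0^\ell\frac u\ell\Big(G(Y_u,A(u))+G(Y_u',A(u))-2G(Y,A)\Big)\dd u\\
\le\theta^2T-\ell h_1(\ell)\,\theta^2Y^2+C\ell h_1(\ell)B^{-3}.
\end{multline}

\emph{Step 4: conclusion.} The first two terms on the right of \eqref{eq:time} and \eqref{eq:space} coincide. By consistency, $Y_u$ and $Y_u'$ both have the law of $Y(u,r)$. Taking expectations, we therefore obtain
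\[
\partial_rw\le\cB w+C\ell h_1(\ell)B^{-2}+CB\qquad(\ell>\ell_0).
\]
Lemma \ref{lem:scale} now gives
\[
w(R,t)\le\sup_r\E w(L,r)+C\Big(\frac1{\delta\ell_0}+\frac{U(R)}{B^2}+\frac B{\ell_0}\Big).
\]
Since $A(R)=B$ and $A(L)=B+U(R)$, this is the stated inequality.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:one}}
We first combine the two bounds.

\begin{prop}\label{prop:both}
Let $R\to\infty$. Let $t$, $\delta\in(0,t]$, $\lambda$, $n$, the initial types and a number $b\ge0$ depend on $R$. Put
\[
B=H(R)+b,\qquad \ell_0=B\min\big(B^{1/4},(R/B)^{1/2}\big).
\]
Suppose that $B\to\infty$, $R/B\to\infty$ and $\delta\ell_0\to\infty$, and that the following hold.
\begin{enumerate}
\item[(i)] The hypothesis of Lemma \ref{lem:upper} holds with $\alpha_0$ bounded, $1/\alpha_0\ge b-o(B)$ and $\alpha_0B/(\delta\ell_0)\to0$.
\item[(ii)] We have $1/Y(u,r)\le b+o_{\P}(B)$, uniformly in $u\in[\sqrt{B\ell_0},\ell_0]$ and $r\in[t-\delta,t]$.
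\end{enumerate}
Then $X:=B\,Y(R,t)\to1$ in $L^1$.
\end{prop}

\begin{proof}
We have $\ell_0/B\to\infty$, $\log\ell_0=o(B)$ and eventually $\ell_0<R$. Lemma \ref{lem:upper} and (i) give $\limsup\E X\le1$. Since $\P(L<\sqrt{B\ell_0})\to0$, Lemma \ref{lem:lower} and (ii) give $\liminf\E[X/(1+X)]\ge1/2$. Consequently,
\[
\E\Big[\frac{(X-1)^2}{4(1+X)}\Big]=\E\Big[\frac{1+X}4-\frac X{1+X}\Big]\to0 .
\]
As $\E[1+X]$ is bounded, the Cauchy--Schwarz inequality gives $\E|X-1|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), take any times $t=t(R)\ge t_0$. Apply Proposition \ref{prop:both} with $\lambda=\infty$, $b=0$ and $\delta=t_0/2$. We have $R/B\to\infty$ by \eqref{eq:slow}.

Condition (i) holds with constant $\alpha$ and $\beta$, by Lemma \ref{lem:apriori}(1). Under \eqref{eq:cdi} it holds even when $n$ depends on $R$, by Lemma \ref{lem:apriori}(2). Condition (ii) follows from \eqref{eq:CS}, which gives $1/Y(u,r)=O_{\P}(\log B)$ in the required range.

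For (2), fix $t$. By consistency we may define the numbers of blocks of type $i$ that meet the windows $[k,l)$, for all integers $0\le k<l$, on one probability space. This array is non-negative and subadditive, its law is invariant under shifts, and its entries are integrable. By Kingman's subadditive ergodic theorem \cite{Kin}, $M_i(l,t)/l$ converges almost surely to a finite limit $\zeta$. Monotonicity in the window extends the convergence to real lengths.

Now apply Lemma \ref{lem:lower} with $\lambda=\infty$, $\delta=t/2$ and $\ell_0=B^2$. Let $R\to\infty$ with $B$ fixed, and then let $B\to\infty$. Since $H$ is bounded and $1/Y(L,r)=O_{\P}(\log B)$, we obtain
\[
\P(\zeta>0)=\lim_{B\to\infty}\E\Big[\frac{B\zeta}{1+B\zeta}\Big]=1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For (1), we may pass to subsequences. If $t$ is bounded away from zero, the claim is contained in Theorem \ref{thm:main}. So suppose that $t\to0$. Apply Proposition \ref{prop:both} with
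\[
\lambda=\infty,\qquad b=\frac1{nt},\qquad\delta=t\,(B/\ell_0)^{1/2}.
\]
The assumption $Rt\to\infty$ gives $R/B\to\infty$. Since $tB\ge1/n$, both $t\ell_0$ and $\delta\ell_0$ tend to infinity. By Lemma \ref{lem:apriori}(1) we may take $\alpha=nt$ and $\beta=n$. Then $\alpha_0\sim nt$, and (i) follows.

For (ii) we distinguish two cases. If $tH(R)\to\infty$, then \eqref{eq:CS} with $\xi_i=1$ and Lemma \ref{lem:apriori}(3) give
\[
1/Y(u,r)=O_{\P}(1/t+\log B)=o_{\P}(B).
\]
If instead $tH(R)$ is bounded, then $B$ is of order $1/t$. In the range of (ii) we then have $ut\to\infty$ and $ut=O(B^{1/4})$. Until the first merger, the number of blocks in $[0,u)$ is $n$ plus a Poisson process of rate $nu$. The probability of a merger in this window before time $t$ is thus $O(t(1+ut)^2)=O(B^{-1/2})$. Hence $Y(u,r)/(nt)\to1$ in probability, and (ii) holds in this case too.

For (2), fix $p>0$ and suppose that $t\ge t_0$. Apply Proposition \ref{prop:both} with $\lambda=p/H(R)$, $b=1/\lambda$ and $\delta=t_0/2$. The lengths of the blocks in a window add up to the length of the window, so
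\[
\lambda\big(1-\lambda\chi(u,r)/2\big)\le Y(u,r)\le\lambda .
\]
The upper bound gives (i), with $\alpha=\lambda$ and $\beta=0$. The lower bound and Lemma \ref{lem:apriori}(3) give (ii). Therefore
\[
\frac{H(R)}R\sum_\Gamma\big(1-e^{-p|\Gamma|/H(R)}\big)\to\frac p{1+p}\qquad\text{in }L^1 .
\]
By Theorem \ref{thm:main}, the total mass of the measure in the statement tends to $1$. Subtracting, we see that its Laplace transform at $p$ tends in probability to $1/(1+p)$. Every subsequence has a further subsequence along which this holds almost surely for all rational $p\ge0$. The continuity theorem for Laplace transforms completes the proof.
\end{proof}

\end{document}
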